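\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\fin}{fin}
\DeclareMathOperator{\dual}{dual}
\DeclareMathOperator{\aex}{\text{\normalfont\ae}}

\begin{document}

\title{Absolute Lipschitz extendability by averaging over a grid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lipschitz extension, projection constant, Lipschitz-free space}
\subjclass[2020]{Primary 54C20; Secondary 46B20}

\begin{abstract}
Basso showed that the absolute extendability constant of a finite metric space is a supremum of relative projection constants of finite-dimensional Lipschitz-free spaces. We give a short elementary proof, based on one averaging formula, that uses neither compactness nor injective hulls. It also shows that explicit grids suffice, with a bound on the error. Independently, we derive Basso's variant of a theorem of Brudnyi and Brudnyi by extending a single linear functional.
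\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Many questions about Lipschitz maps into Banach spaces become linear once the domain is replaced by its Lipschitz-free space. In this way Basso \cite{Basso} expressed the absolute extendability constant of a finite metric space through projection constants of finite-dimensional spaces. The purpose of this note is to give a simpler proof of his formula.

We begin with the notation. Banach spaces are real and non-zero, and \(X\subset Y\) are metric spaces. We assume that \(\abs{X}\geq 2\), since all the constants attached to a one-point space vanish. For a class \(\B\) of Banach spaces, let \(\nu_\B(X,Y)\) be the infimum of all \(K\) such that every Lipschitz map \(f\colon X\to E\) with \(E\in\B\) has a \(K\Lip(f)\)-Lipschitz extension to \(Y\). We write \(\nu\), \(\nu_{\dual}\) and \(\nu_{\fin}\) when \(\B\) consists of all, all dual and all finite-dimensional Banach spaces, respectively. The \emph{absolute extendability constant} of \(X\) is
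\[
\aex(X):=\sup\{\nu(X,Z): Z\supset X \text{ a metric space}\}.
\]
A point \(p\in X\) serves as the basepoint of every space containing \(X\). Let \(\Lip_0(Y)\) be the space of real Lipschitz functions on \(Y\) that vanish at \(p\), normed by \(\Lip(\cdot)\). The \emph{Lipschitz-free space} \(\F(Y)\) is the closed span in \(\Lip_0(Y)^*\) of the evaluations \(\delta(y)\), \(y\in Y\). It contains \(\F(X)\), and \(\lambda(\F(X),\F(Y))\) denotes the infimum of the norms of the linear projections onto this subspace.

\begin{theorem}[Basso {\cite[Theorem 1.4]{Basso}}]\label{thm:basso}
Let \(X\) be a finite metric space and \(\iota\colon X\to c_0\) an isometric embedding. Then
\[
\aex(X)=\sup_{Y}\lambda\bigl(\F(X),\F(Y)\bigr)=\lambda\bigl(\F(\iota(X)),\F(c_0)\bigr),
\]
where \(Y\) ranges over the finite metric spaces that contain \(X\).
\end{theorem}

Passing from \(\nu\) to \(\lambda\), and from \(Y\) to \(c_0\), is standard and takes a few lines. The substance of the theorem is that \emph{finite} spaces \(Y\) suffice. In \cite{Basso} this is proved by a compactness argument following Ball \cite[Lemma 1.1]{Ball}: one chooses an extension to each finite subset and applies Tychonoff's theorem to a product of weak\(^*\) compact balls in a bidual. The proof in \cite{Basso} also passes through linear extension operators, a variant of a theorem of Brudnyi and Brudnyi \cite{BB}, and Isbell's injective hull.

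\subsection{Main results}

We use none of these tools. Instead, we choose one extension to one finite set, and write down from it an extension to any \(Z\supset X\).

Let \(X\) have \(n\) points, diameter \(D\) and smallest non-zero distance \(\sigma\). Let \(V\) be \(\R^X\) with the maximum norm. For every metric space \(Z\supset X\), the map
\[
\kappa\colon Z\to V,\qquad \kappa(z):=\bigl(d(z,x)\bigr)_{x\in X},
\]
is \(1\)-Lipschitz. Its restriction to \(X\) is Fr\'echet's isometric embedding, through which we regard \(X\) as a subset of the cube \([0,D]^X\). For an integer \(N\geq 1\) we put
\[
Y_N:=X\cup\Bigl\{0,\frac DN,\frac{2D}N,\dots,D\Bigr\}^X\subset V
\qquad\text{and}\qquad
\varepsilon_N:=\frac{n2^nD}{\sigma N}.
\]

\begin{theorem}\label{thm:grid}
If a map from \(X\) to a Banach space has a \(K\)-Lipschitz extension to \(Y_N\), then it has a \((1+\varepsilon_N)K\)-Lipschitz extension to every metric space \(Z\supset X\).
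\end{theorem}

Theorem~\ref{thm:basso} follows at once, and in a stronger form:
\begin{equation}\label{eq:rate}
\lambda\bigl(\F(X),\F(Y_N)\bigr)\leq\aex(X)\leq(1+\varepsilon_N)\,\lambda\bigl(\F(X),\F(Y_N)\bigr).
\end{equation}

To prove Theorem~\ref{thm:grid} we round to the grid and then average along the diagonals of a grid cell. Smoothing a map given on a net is the idea of Bourgain's almost extension theorem \cite{Bourgain} and of Begun's proof of it \cite{Begun}; see also \cite{GNS}. Begun averages over a ball, which requires a volume estimate and increases the Lipschitz constant slightly. Averaging along the diagonals needs only a change of variables and does not increase it. Our kernel is a box spline, and identity \eqref{eq:shift} below is a form of the classical rule for differentiating box splines \cite[Chapter I]{BHR}. We are not aware of an earlier statement of Theorem~\ref{thm:grid} or of \eqref{eq:rate}.

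The other main result of \cite{Basso} concerns arbitrary pairs \(X\subset Y\). We do not need it for Theorem~\ref{thm:basso}, but it too can be proved briefly. Let \(\lambda_{\Lip}(X,Y)\) be the infimum of the norms of the \emph{linear extension operators}, that is, of the bounded linear maps \(T\colon\Lip_0(X)\to\Lip_0(Y)\) with \((Tg)|_X=g\) for all \(g\). Put \(K_\B:=\sup\{\nu(E,E^{**}):E\in\B\}\).

\begin{theorem}\label{thm:pairs}
For all metric spaces \(X\subset Y\),
\begin{equation}\label{eq:pairs}
\lambda_{\Lip}(X,Y)=\nu_{\dual}(X,Y)=\nu_{\fin}(X,Y)\leq\sup_F\lambda_{\Lip}(F,Y),
\end{equation}
where \(F\) ranges over the finite subsets of \(X\). Every class \(\B\) satisfies \(\nu_\B(X,Y)\leq K_\B\,\lambda_{\Lip}(X,Y)\). If \(\Lip_0(X)^*\in\B\), then also \(\lambda_{\Lip}(X,Y)\leq\nu_\B(X,Y)\).
\end{theorem}

This contains \cite[Theorem 1.2]{Basso}. Indeed, it gives \(\nu_\B(X,Y)\leq K_\B\sup_F\lambda_{\Lip}(F,Y)\), and the three equal quantities in \eqref{eq:pairs} have the same supremum over \(X\subset Y\). The equality of the first and third suprema is the theorem of Brudnyi and Brudnyi \cite{BB}. Our proof uses the known duality between Lipschitz maps and vector-valued molecules \cite{Johnson,CD}, and is akin to the trace duality in \cite[Section 5]{Basso}. For related descriptions of linear extension operators, see \cite{AP,HQ}.

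\section{Preliminaries}

The facts in this section are well known; compare \cite[Lemmas 2.3 and 3.1]{Basso} and \cite[Fact 2.3]{AM}. We prove them so that the argument is complete. Throughout the section, \(X\) is a finite subset of a metric space \(Y\).

\subsection{Lipschitz extension}

Let \(\varphi\colon X\to\R\) be \(1\)-Lipschitz and put \(m:=\max\abs{\varphi}\). McShane's formula \cite{McShane}, cut off at height \(m\), reads
\begin{equation}\label{eq:mcshane}
\bar\varphi(y):=\min\Bigl\{m,\ \min_{x\in X}\bigl(\varphi(x)+d(x,y)\bigr)\Bigr\}.
\end{equation}
It defines a \(1\)-Lipschitz extension of \(\varphi\) to \(Y\) with values in \([-m,m]\).

\begin{lemma}\label{lem:c0}
If \(\iota\colon X\to c_0\) is an isometric embedding, then \(\nu(X,Y)\leq\nu(\iota(X),c_0)\).
\end{lemma}

\begin{proof}
Apply \eqref{eq:mcshane} to each coordinate \(\iota_k\) of \(\iota\). As \(X\) is finite, \(\max\abs{\iota_k}\to0\), so we obtain a \(1\)-Lipschitz extension \(\bar\iota\colon Y\to c_0\). If \(g\) extends \(f\circ\iota^{-1}\) to \(c_0\), then \(g\circ\bar\iota\) extends \(f\) to \(Y\) and is \(\Lip(g)\)-Lipschitz.
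\end{proof}

\subsection{Lipschitz-free spaces}

The map \(\delta\) is \(1\)-Lipschitz and \(\delta(p)=0\). By \eqref{eq:mcshane}, a linear combination of the \(\delta(x)\), \(x\in X\), has the same norm in \(\F(X)\) as in \(\F(Y)\). This gives the inclusion \(\F(X)\subset\F(Y)\). If \(f\colon Y\to E\) is a Lipschitz map into a Banach space with \(f(p)=0\), then
\[
\Bigl\lVert\sum_i a_if(y_i)\Bigr\rVert
=\sup_{\norm{e^*}\leq1}\sum_i a_i(e^*\circ f)(y_i)
\leq\Lip(f)\,\Bigl\lVert\sum_i a_i\delta(y_i)\Bigr\rVert .
\]
Hence there is a linear map \(\beta_f\colon\F(Y)\to E\) with \(\beta_f\circ\delta=f\) and \(\norm{\beta_f}\leq\Lip(f)\).

\begin{lemma}\label{lem:linear}
We have \(\nu(X,Y)=\lambda(\F(X),\F(Y))\).
\end{lemma}

\begin{proof}
Let \(P\) be a projection of \(\F(Y)\) onto \(\F(X)\) and let \(f\colon X\to E\). After a translation, \(f(p)=0\), and then \(\beta_f\circ P\circ\delta\) is a \(\norm{P}\Lip(f)\)-Lipschitz extension of \(f\) to \(Y\). Conversely, if \(h\colon Y\to\F(X)\) is a Lipschitz extension of \(\delta\colon X\to\F(X)\), then \(\beta_h\) is a projection onto \(\F(X)\) of norm at most \(\Lip(h)\).
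\end{proof}

\section{Absolute Lipschitz extendability}

This section contains the proofs of Theorems~\ref{thm:grid} and~\ref{thm:basso}.

\begin{proof}[Proof of Theorem~\ref{thm:grid}]
Let \(g\colon Y_N\to E\) be \(K\)-Lipschitz. Put \(\eta:=D/N\) and \(S:=\{-\eta,\eta\}^X\subset V\). Let \(\rho\colon V\to Y_N\) round each coordinate down to a multiple of \(\eta\) and then truncate it to \([0,D]\). For all \(v\in V\), \(s\in S\) and \(x\in X\),
\begin{equation}\label{eq:round}
\norm{\rho(v+s)-\rho(v)}\leq\eta
\qquad\text{and}\qquad
\norm{\rho(x+v)-x}\leq\norm{v}+\eta .
\end{equation}
The map \(u:=g\circ\rho\) is Borel and takes finitely many values, so we may define
\[
U(v):=\int_{[0,1]^S}u\Bigl(v+\sum_{s\in S}t_s s\Bigr)\,dt\qquad(v\in V).
\]

We claim that \(U\) is \(K\)-Lipschitz. For \(w\in V\), \(s\in S\) and \(a\geq0\),
\begin{equation}\label{eq:shift}
\int_0^1\bigl[u(w+as+ts)-u(w+ts)\bigr]\,dt
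=\int_0^a\bigl[u(w+s+ts)-u(w+ts)\bigr]\,dt,
\end{equation}
since both sides equal \(\bigl(\int_1^{1+a}-\int_0^a\bigr)u(w+ts)\,dt\). By \eqref{eq:round}, the right-hand side has norm at most \(K\eta a\). Taking \(w=v+\sum_{s'\neq s}t_{s'}s'\) and integrating over the variables \(t_{s'}\), we get
\[
\norm{U(v+as)-U(v)}\leq K\eta a .
\]
The ball of radius \(\eta\) in \(V\) is the convex hull of \(S\). Thus every difference \(v'-v\) can be written as \(\sum_s a_ss\) with \(a_s\geq0\) and \(\eta\sum_s a_s=\norm{v'-v}\). Moving from \(v\) to \(v'\) by the steps \(a_ss\) proves the claim.

It remains to correct the values on \(X\). In each coordinate exactly half of the \(2^n\) vectors \(s\) are positive, so \(\norm{\sum_s t_ss}\leq2^{n-1}\eta\). Hence, by \eqref{eq:round},
\[
\norm{g(x)-U(x)}\leq K(2^{n-1}+1)\eta\leq 2^nK\eta\qquad(x\in X).
\]
Therefore the map
\[
Z\ni z\longmapsto U(\kappa(z))+\sum_{x\in X}\max\Bigl\{0,\,1-\frac{d(z,x)}{\sigma}\Bigr\}\,\bigl(g(x)-U(x)\bigr)
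\]
has Lipschitz constant at most \(K+n2^nK\eta/\sigma=(1+\varepsilon_N)K\). For \(z\in X\), the maximum is \(1\) if \(x=z\) and \(0\) otherwise, so this map agrees with \(g\) on \(X\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:basso}]
By Theorem~\ref{thm:grid}, Lemma~\ref{lem:c0} and the definition of \(\aex(X)\),
\[
\frac{\aex(X)}{1+\varepsilon_N}
\leq\nu(X,Y_N)
\leq\sup_{Y\text{ finite}}\nu(X,Y)
\leq\nu(\iota(X),c_0)
\leq\aex(X).
\]
By Lemma~\ref{lem:linear}, each \(\nu\) here equals the corresponding projection constant. This proves \eqref{eq:rate}, and letting \(N\to\infty\) proves the theorem.
\end{proof}

\section{Linear and non-linear extension constants}

We turn to Theorem~\ref{thm:pairs}, whose proof is independent of the previous two sections. Let \(X\subset Y\) be arbitrary, and let \(W\) be the space of finite formal sums
\[
w=\sum_{y\neq z}g_{yz}[y,z],\qquad g_{yz}\in\Lip_0(X),
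\]
indexed by ordered pairs of points of \(Y\). We give it the norm \(\norm{w}:=\sum\Lip(g_{yz})\,d(y,z)\) and set \(g[y,y]:=0\). The boundary of \(w\) at \(y\) is \(\partial w(y):=\sum_{z\neq y}(g_{yz}-g_{zy})\in\Lip_0(X)\). On the subspace \(W_0\) of those \(w\) whose boundary vanishes outside \(X\), we consider the linear functional
\[
\tau(w):=\sum_{x\in X}\bigl(\partial w(x)\bigr)(x).
\]

\begin{lemma}\label{lem:tau}
With \(F\) ranging over the finite subsets of \(X\),
\[
\lambda_{\Lip}(X,Y)\leq\norm{\tau}\leq\min\Bigl\{\nu_{\fin}(X,Y),\ \sup_F\nu_{\fin}(F,Y)\Bigr\}.
\]
\end{lemma}

\begin{proof}
For the first inequality we may assume that \(\norm{\tau}<\infty\). Extend \(\tau\) by the Hahn--Banach theorem to a functional \(\bar\tau\) on \(W\) of the same norm, and put \(Tg(y):=\bar\tau(g[y,p])\). Then \(T\) is linear, and \(Tg(x)=g(x)-g(p)=g(x)\) for \(x\in X\). Since \(g[y,p]-g[z,p]-g[y,z]\) has zero boundary,
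\[
\abs{Tg(y)-Tg(z)}=\abs{\bar\tau(g[y,z])}\leq\norm{\tau}\Lip(g)\,d(y,z).
\]
So \(T\) is a linear extension operator of norm at most \(\norm{\tau}\).

For the second inequality, fix a non-zero \(w\in W_0\). Its coefficients span a finite-dimensional space \(H\subset\Lip_0(X)\), and \(\partial w\) vanishes outside a finite set \(F\subset X\). The evaluation map \(e\colon X\to H^*\) is \(1\)-Lipschitz. If a Lipschitz map \(h\colon Y\to H^*\) agrees with \(e\) on \(F\), then
\[
\tau(w)=\sum_{y\in Y}\langle h(y),\partial w(y)\rangle
=\sum_{y\neq z}\langle h(y)-h(z),g_{yz}\rangle,
\]
and so \(\abs{\tau(w)}\leq\Lip(h)\norm{w}\). Taking for \(h\) an almost optimal extension of \(e\), or of \(e|_F\), gives the two bounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
Let \(T\) be a linear extension operator and let \(f\colon X\to E^*\) be Lipschitz with \(f(p)=0\). The formula
\[
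\langle\bar f(y),v\rangle:=T\bigl(\langle f(\cdot),v\rangle\bigr)(y)\qquad(y\in Y,\ v\in E)
\]
defines a \(\norm{T}\Lip(f)\)-Lipschitz extension \(\bar f\colon Y\to E^*\). Hence
\[
\nu_{\fin}(X,Y)\leq\nu_{\dual}(X,Y)\leq\lambda_{\Lip}(X,Y),
\]
and Lemma~\ref{lem:tau} turns these into equalities. Applying the equalities to the pairs \(F\subset Y\) and using the lemma again, we obtain the inequality in \eqref{eq:pairs}.

If \(E\in\B\) and \(K>K_\B\), then the identity of \(E\) extends to a \(K\)-Lipschitz retraction \(E^{**}\to E\). Extending a given map into the dual space \(E^{**}\) and then retracting shows that \(\nu_\B(X,Y)\leq K_\B\,\nu_{\dual}(X,Y)=K_\B\,\lambda_{\Lip}(X,Y)\).

Finally, if \(h\colon Y\to\Lip_0(X)^*\) is a Lipschitz extension of \(\delta\colon X\to\Lip_0(X)^*\), then \(Tg(y):=\langle h(y),g\rangle\) is a linear extension operator of norm at most \(\Lip(h)\). Thus \(\lambda_{\Lip}(X,Y)\leq\nu_\B(X,Y)\) whenever \(\Lip_0(X)^*\in\B\).
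\end{proof}

\end{document}
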